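\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Infinite rational distance sets in affine general position:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qiu proved that every $\R^d$ contains an infinite set in affine general
position with rational pairwise distances, and that for odd $d$ one can
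also keep any $d+2$ points off a common sphere.  We give a short,
elementary and explicit proof.  For even $d$ the set is a full orbit of one
rotation.  Its distances are rational by a trigonometric identity built on
the sequence $1,\frac13,\frac19,\ldots$, and it is in affine general
position because $(3+4i)/5$ is not an algebraic integer.  One inversion
gives the odd dimensions.  In a separate section we recover Qiu's
rational-coordinate refinements without the theorem of Browning and
Matthiesen.
\end{abstract}

\medskip
\noindent\textit{2020 Mathematics Subject Classification.}
Primary 52C10; Secondary 11E12.

\smallskip
\noindent\textit{Keywords.}
Rational distance sets, general position, trigonometric polynomials,
Vandermonde determinants, inversion.

\section{Introduction}

A \emph{rational distance set} is a set of points of $\R^d$ whose mutual
distances all lie in $\Q$.  The even powers of $(3+4i)/5$ form a classical
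infinite example on the unit circle.  Lines and circles are the only
irreducible algebraic plane curves that carry infinite examples
\cite{SZ}, and an infinite set with integral distances must lie on a line
\cite{AE,Epp}.  In higher dimensions one may ask for infinite rational
distance sets that meet every hyperplane in as few points as possible.

\begin{definition}
An infinite set $X\subset\R^d$ is in \emph{affine general position} if each
hyperplane contains at most $d$ of its points; equivalently, any $d+1$ of
its points are affinely independent.  It is in \emph{general position} if,
in addition, each sphere contains at most $d+1$ of its points.
\end{definition}

The purpose of this note is a simpler proof of the main theorem of
\cite{Qiu}.

\begin{theorem}[Qiu]\label{thm:main}
Let $d\geq1$.  Then $\R^d$ contains a countably infinite rational distance
set in affine general position.  For odd $d$ it contains one in general
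position.
\end{theorem}

The whole proof is in Sections~\ref{sec:lemmas} and~\ref{sec:geometry}, and
it quotes no outside result.  The same set-up also shortens the proof of
Qiu's arithmetic supplement.

\begin{theorem}[Qiu; rational coordinates]\label{thm:rational}
The set in Theorem~\ref{thm:main} can be found inside $\Q^d$ when $d$ is
even, and also, in general position, when $d\equiv1\pmod4$.
\end{theorem}

We know of no earlier proof of either theorem other than Qiu's, and we keep
its framework.  From \cite{Qiu} we take the expansion
\eqref{eq:expansion}, written there with Chebyshev polynomials, the idea of
cancelling its first weight by solving for $b_1$, the curve
\eqref{eq:curve}, and the passage to odd dimensions by projection from a
point of that curve.  What we replace are the arguments for the two
substantial steps, positivity of the weights and affine independence.

\subsection*{Outline of the construction}

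First we need a sine polynomial whose square is a positive combination of
exactly $r$ functions $\sin^2k\theta$.  In \cite{Qiu} it comes from two
perturbative inductions, one for each parity of $r$.  Here a single
inequality shows that geometrically decreasing coefficients work.

The identity gives a curve on a sphere in $\R^{2r}$ with many rational
chords.  Qiu obtains affine independence on a sufficiently short arc, by
evaluating a Wronskian and factoring a determinant with divided
differences.  We use the orbit of a rotation instead.  The relevant
determinants are then monic integer polynomials evaluated at $(3+4i)/5$, so
they cannot vanish.  No analysis is needed, and no parameter has to be
taken sufficiently small.  Finally we invert in a point of the orbit; one
substitution then handles hyperplanes and spheres together.

Section~\ref{sec:arithmetic}, which is not needed for
Theorem~\ref{thm:main}, proves Theorem~\ref{thm:rational}.  Its new step is
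a lifting from dimension $4m+1$ to dimension $4m+2$, which replaces the
appeal in \cite{Qiu} to the Browning--Matthiesen theorem \cite{BM}.
Section~\ref{sec:consequences} records the finite consequences.

\section{Sine squares and Vandermonde minors}\label{sec:lemmas}

\subsection{Positive square decompositions}

Let $b_0,\ldots,b_m$ be positive rationals, let $b_j=0$ for $j>m$, and put
\[
 f(\theta)=\sum_{j=0}^m b_j\sin(2j+1)\theta .
\]
Since $\sin u\sin v=\sin^2\frac{u+v}2-\sin^2\frac{u-v}2$, we have
\begin{equation}\label{eq:expansion}
 f(\theta)^2=\sum_{k=1}^{2m+1}\lambda_k\sin^2k\theta,
 \qquad
 \lambda_k=\sum_{j=0}^{k-1}b_jb_{k-1-j}-2\sum_{j\geq0}b_jb_{j+k}.
\end{equation}

\begin{lemma}\label{lem:weights}
Suppose that $b_{j+1}\leq b_j/3$ for all $j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The weights $\lambda_1,\ldots,\lambda_{2m+1}$ are positive.
\item If $m\geq1$, then raising $b_1$ to a suitable rational value makes
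$\lambda_1=0$ and leaves the other weights positive.
\end{enumerate}
\end{lemma}

\begin{proof}
The weaker condition $b_{j+1}\leq b_j/2$ already gives $\lambda_k>0$ for
$2\leq k\leq2m+1$.  Indeed, if $k>m$, the second sum in $\lambda_k$ is zero
and the first is positive.  If $2\leq k\leq m$, the first sum contains
$b_0b_{k-1}$ twice, while
\[
 \sum_jb_jb_{j+k}\leq b_k\sum_jb_j<2b_0b_k\leq b_0b_{k-1}.
\]
Under the stated hypothesis $b_1\leq\frac13b_0$ and
$\sum_jb_j<\frac32b_0$, so also
$\lambda_1\geq b_0^2-2b_1\sum_jb_j>0$.  This proves (i).

Now let $b_1$ increase to $b_0/2$.  The weaker condition holds throughout.
The weight $\lambda_1$ is an affine function of $b_1$ with rational
coefficients.  It starts positive and ends at most $b_0^2-2b_0b_1=0$, so it
has a rational zero on the way.
\end{proof}

Given $r\geq1$, take $m=\lfloor r/2\rfloor$ and $b_j=3^{-j}$ for
$j\leq m$.  Use (i) if $r$ is odd and (ii) if $r$ is even; the new value in
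(ii) is
\begin{equation}\label{eq:b1}
 b_1=\frac{b_0^2-2\sum_{j\geq2}b_jb_{j+1}}{2(b_0+b_2)}.
\end{equation}
With $K=\{1,\ldots,r\}$ or $K=\{2,\ldots,r+1\}$, respectively, we obtain
\begin{equation}\label{eq:square}
 f(\theta)^2=\sum_{k\in K}\lambda_k\sin^2k\theta,
 \qquad |K|=r,\quad \lambda_k\in\Q_{>0}.
\end{equation}
For example, after clearing denominators the case $r=3$ reads
\[
 (3\sin\theta+\sin3\theta)^2=3\sin^2\theta+6\sin^22\theta+\sin^23\theta .
\]

\subsection{A determinant that cannot vanish}

The next lemma is a folklore leading-term argument; compare the use of
generalized Vandermonde minors at a transcendental parameter in \cite{MO}.

\begin{lemma}\label{lem:minor}
If $\zeta\in\C$ is not an algebraic integer, then
$\det(\zeta^{n_jk_l})_{j,l=1}^s\neq0$ for all integers $n_1<\cdots<n_s$ and
$k_1<\cdots<k_s$.
\end{lemma}

\begin{proof}
The determinant is
$\sum_\sigma\operatorname{sgn}(\sigma)\,\zeta^{\sum_jn_jk_{\sigma(j)}}$.
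If $j<l$ and $\sigma(j)>\sigma(l)$, exchanging these two values raises the
exponent by $(n_l-n_j)(k_{\sigma(j)}-k_{\sigma(l)})>0$.  So only the
identity permutation attains the largest exponent.  Up to a power of
$\zeta$, the determinant is therefore a monic integer polynomial evaluated
at $\zeta$.
\end{proof}

\section{The construction in \texorpdfstring{$\R^d$}{d dimensions}}
\label{sec:geometry}

\subsection{\texorpdfstring{$d=2r$}{d=2r}}

Identify $\R^{2r}$ with $\C^K$ and consider the curve
\begin{equation}\label{eq:curve}
 x(\theta)=\bigl(\sqrt{\lambda_k}\,e^{2ik\theta}\bigr)_{k\in K}.
\end{equation}
It lies on a sphere centered at the origin.  Since
$|e^{2ik\theta}-e^{2ik\phi}|=2|\sin k(\theta-\phi)|$, identity
\eqref{eq:square} gives
\begin{equation}\label{eq:chord}
 \norm{x(\theta)-x(\phi)}=2|f(\theta-\phi)|.
\end{equation}
Let $\zeta=e^{i\alpha}=(3+4i)/5$.  This is not an algebraic integer,
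because $\zeta+\overline\zeta=6/5$.

\begin{proposition}\label{prop:even}
The points $x(n\alpha)$, $n\in\Z$, are distinct and form a rational
distance set in affine general position in $\R^{2r}$.
\end{proposition}

\begin{proof}
Each $\sin n\alpha=\Im\zeta^n$ is rational, so the distances are rational
by \eqref{eq:chord}.  Suppose that $n_1<\cdots<n_{2r+1}$ and that real
numbers $c_j$ satisfy $\sum_jc_j=0$ and $\sum_jc_jx(n_j\alpha)=0$.  Taking
coordinates and their complex conjugates, we find
\[
 \sum_{j=1}^{2r+1}c_j\zeta^{2kn_j}=0
 \qquad\text{for all }k\in(-K)\cup\{0\}\cup K.
\]
This square system is nonsingular by Lemma~\ref{lem:minor}, so every $c_j$
is zero.  Thus any $2r+1$ indices give affinely independent, and in
particular distinct, points.
\end{proof}

\subsection{\texorpdfstring{$d=2r-1$}{d=2r-1}: inversion}

Write $p^*=p/\norm p^2$ for $p\neq0$.  Expanding the squares gives the
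standard formula
\begin{equation}\label{eq:inversion}
 \norm{p^*-q^*}=\frac{\norm{p-q}}{\norm p\norm q},
\end{equation}
which is a familiar tool for rational distance sets; see \cite{SZ}.

\begin{proposition}\label{prop:odd}
Let $X\subset\R^{d+1}$ be an infinite set in affine general position on a
sphere centered at the origin, and let $x_0\in X$.  Then
\[
 Y=\{(x-x_0)^*:x\in X,\ x\neq x_0\}
\]
is an infinite set in general position in the $d$-dimensional space
$H=\{y:2y\cdot x_0=-1\}$.  If $X$ is a rational distance set, so is $Y$.
\end{proposition}

\begin{proof}
For $p=x-x_0$ we have $\norm p^2+2p\cdot x_0=0$, so $p^*\in H$.  By
\eqref{eq:inversion}, distinct points have distinct images and rational
distances stay rational.

On $H$ a constant term can be written as a linear one.  Hence a sphere or
hyperplane of $H$ has an equation $a\norm y^2+v\cdot y=0$ with
$(a,v)\neq(0,0)$, where $a=0$ for a hyperplane.  For $y=p^*$ this becomes
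\[
 a+v\cdot p=0,
\]
which at most $d+1$ points $p\in X-x_0$ can satisfy.  If $a=0$, one of them
is $p=0$, which contributes nothing to $Y$.  So a sphere of $H$ contains at
most $d+1$ points of $Y$, and a hyperplane of $H$ at most $d$.
\end{proof}

Proposition~\ref{prop:even} is the case $d=2r$ of Theorem~\ref{thm:main}.
Applying Proposition~\ref{prop:odd} to that set gives the case $d=2r-1$,
and the proof of Theorem~\ref{thm:main} is complete.

\section{Rational-coordinate constructions}\label{sec:arithmetic}

Write $\langle a_1,\ldots,a_n\rangle$ for the rational quadratic form
$\sum a_jt_j^2$ and $I_n$ for the sum of $n$ squares.  We use three
classical facts from \cite[Chapter~IV and its Appendix]{Serre}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A positive-definite rational form in at least four variables
represents every positive rational (Meyer).
\item A positive rational with odd $2$-adic valuation $v_2$ is a sum of
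three rational squares (Gauss--Legendre).
\item For nondegenerate forms, $q\perp q_1\cong q\perp q_2$ implies
$q_1\cong q_2$ (Witt).
\end{enumerate}
The normalization of the weights, the $2$-adic device and the twist by a
parameter $D$ in the next two lemmas are adapted from
\cite[Section~4]{Qiu}.

\subsection{Choice of the weights and of the quadratic space}

Put $A=\prod_{k\in K}\lambda_k$ and $\rho=\sum_{k\in K}\lambda_k$.
Averaging \eqref{eq:square} over a period shows that $\rho=\sum_jb_j^2$.

\begin{lemma}\label{lem:arith-weights}
The coefficients in \eqref{eq:square} can be chosen so that $A$ is a sum of
three rational squares and, if $r$ is odd, $\rho$ is a rational square.
\end{lemma}

\begin{proof}
For $r=1$ take $b_0=1$, and for $r=2$ take $(b_0,b_1)=(2,1)$; then $A=1$
and $A=4$.  For $r\geq3$ start from $b_j=4^{-j}$ for $j<m$ and $b_m=t$.  If
$r$ is even, replace $b_1$ by \eqref{eq:b1}.  If $r$ is odd, replace $b_0$
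by $1-S$, where $S=\frac14\sum_{j\geq1}b_j^2$; then $\rho=(1+S)^2$.
Lemma~\ref{lem:weights} gives \eqref{eq:square} for all small rational
$t>0$.

The weights are rational functions of $t$, regular at $0$.  At $t=0$,
Lemma~\ref{lem:weights} applies with $m-1$ in place of $m$, so the
$\lambda_k$ with $k\in K$ and $k<2m$ are nonzero there.  The last two
weights are $2b_{m-1}t$ and $t^2$.  Hence $A=t^3R(t)$, with $R\in\Q(t)$
regular and nonzero at $0$.  For $t=2^a/L$ with $a$ large and $L$ odd, we
get $v_2(A)=3a+v_2(R(0))$.  Choose $a$ to make this odd, then $L$ to make
$t$ small, and apply (b).
\end{proof}

Fix such coefficients.  For $D\in\Q_{>0}$ put
\[
 E=\Q(\sqrt{-D}),\qquad
 V=\bigoplus_{k\in K}\sqrt{\lambda_k/D}\;E\subset\C^K.
\]
The Euclidean norm makes $V$ a rational quadratic space of dimension $2r$.

\begin{lemma}\label{lem:space}
For a suitable $D$, we have $V\cong I_{2r}$ if $r$ is even, and
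$V\cong I_{2r-1}\perp\langle D\rangle$ if $r$ is odd.
\end{lemma}

\begin{proof}
The standard Hermitian product is $E$-valued on $V$.  By (a), each
$E$-subspace of dimension at least two contains a unit vector.  So $V$ has
a Hermitian-orthogonal $E$-basis whose first $r-1$ vectors have length $1$.
Comparing Gram determinants, the last has squared length $|e|^2A/D^r$ for
some $e\in E^\times$.  As $D=|\sqrt{-D}|^2$, we can rescale it to have
squared length $A$.  Therefore
\[
 V\cong(r-1)\langle1,D\rangle\perp\langle A,AD\rangle .
\]
Multiplication by a rational quaternion of norm $D$, which exists by (a),
shows that $4\langle D\rangle\cong I_4$.  Thus
$4\langle1,D\rangle\cong I_8$.

If $r\equiv0,1\pmod4$, take $D=A$, so that $V\cong r\langle1,D\rangle$.  If
$r\equiv2,3\pmod4$, write $A=\norm v^2$ with $v\in\Q^3$, choose a nonzero
$w\in\Q^3$ orthogonal to $v$, and take $D=\norm w^2$.  The basis
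$w,v,v\times w$ shows that $\langle D,A,AD\rangle\cong I_3$, so
$V\cong(r-2)\langle1,D\rangle\perp I_4$.  In each case the claim follows.
\end{proof}

Fix this $D$, and from now on divide the curve \eqref{eq:curve} by
$\sqrt D$.  Then $x(\theta)\in V$ whenever $e^{2i\theta}\in E$, and
\begin{equation}\label{eq:chordD}
 \norm{x(\theta)-x(\phi)}=2|f(\theta-\phi)|/\sqrt D.
\end{equation}

\subsection{\texorpdfstring{$d\equiv0,1\pmod4$}{d congruent to 0 or 1 mod 4}}

Take $\zeta=e^{i\alpha}=(u+\sqrt{-D})/(u-\sqrt{-D})$ for a large rational
$u$.  Then $\zeta+\overline\zeta$ is a rational number strictly between $1$
and $2$, so $\zeta$ is not an algebraic integer.  Also
$\sin n\alpha\in\sqrt D\,\Q$ for all $n$.  By \eqref{eq:chordD}, the proof
of Proposition~\ref{prop:even} applies to the points $x(n\alpha)\in V$.
For even $r$ we have $V\cong I_{2r}$, which settles $d\equiv0\pmod4$.

For odd $r$, apply Proposition~\ref{prop:odd} with $x_0=x(0)$.  The
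resulting set lies in $V\cap H$, a translate of $V\cap x_0^\perp$.  Since
$\norm{x_0}^2=\rho/D$ is $D$ times a square, Lemma~\ref{lem:space} and (c)
give $V\cap x_0^\perp\cong I_{2r-1}$.  So $V\cap H$ is congruent to
$\Q^{2r-1}$, which settles $d\equiv1\pmod4$.

\subsection{\texorpdfstring{$d\equiv2\pmod4$}{d congruent to 2 mod 4}: lifting}

Let $d=2r$ with $r=2m+1$, so that $K=\{1,\ldots,r\}$.  We shall find a
rational point outside $H$ at rational distance from infinitely many points
of the inverted curve, and invert again there.

A nonzero trigonometric polynomial of degree at most $r$ has at most $2r$
zeros in a period.  So the whole curve $x([0,\pi))$ is in affine general
position.  By Proposition~\ref{prop:odd}, the points
\[
 y(\theta)=p(\theta)^*,\qquad p(\theta)=x(\theta)-x(0),\qquad0<\theta<\pi,
\]
are distinct and in general position in $H$.

Write $f(\theta)=\sin\theta\,P(\cos2\theta)$, where $P$ is a rational
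polynomial of degree $m$ and $P(1)=\sum(2j+1)b_j>0$.  Put
$u=\sqrt D\cot\theta$.  If $u\in\Q$, then
$e^{2i\theta}=(u+\sqrt{-D})/(u-\sqrt{-D})\in E$, so $y(\theta)\in V\cap H$.
If also $u'=\sqrt D\cot\phi\in\Q$, then \eqref{eq:inversion} and
\eqref{eq:chordD} give
\[
 \norm{y(\theta)-y(\phi)}
 =\frac{|u-u'|}2
 \left|\frac{P(\cos2(\theta-\phi))}{P(\cos2\theta)P(\cos2\phi)}\right|\in\Q.
\]

The function $1-P(\cos2\theta)^2/P(1)^2$ vanishes at $\theta=0$, so it is a
rational combination of the functions $\cos2k\theta-1$, $k\in K$.  It
therefore equals $2p(\theta)\cdot c$ for some $c\in V$.  Hence
\[
 \norm{y(\theta)}^2-2y(\theta)\cdot c
 =\frac{1-2p(\theta)\cdot c}{\norm{p(\theta)}^2}
 =\frac{D}{4P(1)^2\sin^2\theta}
 =\frac{u^2+D}{4P(1)^2}.
\]
The orthogonal projection of $c$ onto $H$ lies in $V\cap H$.  Identify $H$
isometrically with $\R^{2r-1}$ so that this projection is the origin and
$V\cap H=\Q^{2r-1}$.  In these coordinates the point
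$q(\theta)=(y(\theta),1)\in\R^{2r}$ satisfies, by Pythagoras,
\[
 \norm{q(\theta)}^2=\Bigl(\frac u{2P(1)}\Bigr)^2+\kappa
\]
for a constant $\kappa\in\Q$.  For each of the infinitely many values
$u=P(1)(s-\kappa/s)$, $s\in\Q^\times$, we get $q(\theta)\in\Q^{2r}$ and
$\norm{q(\theta)}=\frac12|s+\kappa/s|\in\Q$.  By \eqref{eq:inversion}, the
corresponding points $q(\theta)^*$ form an infinite rational distance set
in $\Q^{2r}$.

Finally, $q(\theta)^*$ lies on a hyperplane $(v,v')\cdot z=a$ exactly when
$y=y(\theta)$ satisfies $v\cdot y+v'=a(\norm y^2+1)$.  The solutions of
this nontrivial equation lie on a sphere or a hyperplane of $H$, so they
include at most $2r$ of the points $y(\theta)$.  This proves affine general
position and completes the proof of Theorem~\ref{thm:rational}.

\section{Finite consequences and limitations}\label{sec:consequences}

Qiu uses the short arcs a second time, to realize cyclic polytopes.  That
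application also follows from the statement of Theorem~\ref{thm:main}, by a
well-known Ramsey argument.

\begin{corollary}[Qiu]
For $n>d\geq2$, some realization of the cyclic polytope $C(n,d)$ has
integral distances between all its vertices.  The vertices can be taken in
$\Z^d$ if $d\not\equiv3\pmod4$, and with no $d+2$ on a sphere if $d$ is
odd.
\end{corollary}

\begin{proof}
Enumerate the set given by Theorem~\ref{thm:main} or~\ref{thm:rational},
and color each increasing $(d+1)$-tuple by its orientation.  Ramsey's
theorem gives $n$ points whose tuples all have the same color.  Such points
are the vertices of a polytope combinatorially equivalent to $C(n,d)$; see
\cite{Suk}.  A dilation clears all denominators.
\end{proof}

The two cases left open in \cite{Qiu} are not settled here.  Our
even-dimensional sets lie on spheres, so they are not in general position.
For $d\equiv3\pmod4$ the determinant of $V\cap x_0^\perp$ fixes the square
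class of $D$, so the choice made in Lemma~\ref{lem:space} is not available.

\begin{thebibliography}{SdZ10}

\bibitem[AE45]{AE}
N.~H. Anning and P.~Erd\H{o}s, Integral distances,
\emph{Bull. Amer. Math. Soc.} 51 (1945), 598--600.

\bibitem[BM17]{BM}
T.~D. Browning and L.~Matthiesen, Norm forms for arbitrary number fields as
products of linear polynomials,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 50 (2017), 1383--1446.

\bibitem[Epp26]{Epp}
D.~Eppstein, Tangent spheres and integer distances, arXiv:2606.18569, 2026.

\bibitem[MO19]{MO}
R.~D. Malikiosis and V.~Oussa, Full spark frames in the orbit of a
representation, arXiv:1909.06223, 2019.

\bibitem[Qiu26]{Qiu}
J.~Qiu, Infinite rational distance sets in affine general position:
constructions in every dimension, arXiv:2608.23529, 2026.

\bibitem[Ser73]{Serre}
J.-P. Serre, \emph{A Course in Arithmetic}, Graduate Texts in
Mathematics~7, Springer, 1973.

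\bibitem[SdZ10]{SZ}
J.~Solymosi and F.~de~Zeeuw, On a question of Erd\H{o}s and Ulam,
\emph{Discrete Comput. Geom.} 43 (2010), 393--401.

\bibitem[Suk13]{Suk}
A.~Suk, A note on order-type homogeneous point sets, arXiv:1305.5934, 2013.

\end{thebibliography}

\end{document}
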